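# A short proof of Kosuge's theorem on the rational abelianization of the Chillingworth subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosuge proved that in genus $g\ge6$ the rational abelianization of the Chillingworth subgroup is given by the Johnson and Casson–Morita homomorphisms. We deduce this from Johnson's generators for the Johnson kernel, using the lantern relation, the chain relations and the parallelogram law. The proof works for all $g\ge4$, and this range is sharp.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge 3$ with one boundary component. Let $\mathcal M$ be its mapping class group, $H=H_1(\Sigma;\mathbb Z)$, and $\mathcal I\subset\mathcal M$ the Torelli group. Let $\tau:\mathcal I\to\Lambda^3H$ be the Johnson homomorphism, and define the contraction
$$C:\Lambda^3H\to H,\qquad C(x\wedge y\wedge z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y .$$
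The Chillingworth class, which records the action of $\mathcal I$ on nonvanishing vector fields, equals $2C\tau$ [J2, Theorem 2]. So the *Chillingworth subgroup* is
$$\mathrm{Ch}=\mathrm{Ch}_{g,1}=\ker(C\tau).$$
Its images in the mapping class groups of the pointed and the closed surface are denoted by $\mathrm{Ch}_{g,*}$ and $\mathrm{Ch}_g$.

Put $U=\tau(\mathrm{Ch})=\ker C$. Let $\overline U$ be the image of $U$ in $\Lambda^3H/(\omega\wedge H)$, where $\omega=\sum a_i\wedge b_i$ for a symplectic basis. Then $\tau$ descends to surjections $\mathrm{Ch}_{g,*}\to U$ and $\mathrm{Ch}_g\to\overline U$. Let $d:\mathrm{Ch}\to\mathbb Z$ be the Casson–Morita homomorphism, recalled in §2.

**Theorem.** *For $g\ge4$, the following maps are isomorphisms of mapping class group modules:*
$$\begin{aligned}
(d,\tau)&:H_1(\mathrm{Ch}_{g,1};\mathbb Q)\to\mathbb Q\oplus (U\otimes\mathbb Q)\cong[0]_{\rm Sp}\oplus[1^3]_{\rm Sp},\\
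\tau&:H_1(\mathrm{Ch}_{g,*};\mathbb Q)\to U\otimes\mathbb Q\cong[1^3]_{\rm Sp},\\
\tau&:H_1(\mathrm{Ch}_{g};\mathbb Q)\to\overline U\otimes\mathbb Q\cong[1^3]_{\rm Sp}.
\end{aligned}$$

Here $[0]_{\rm Sp}$ is the trivial representation of $\mathrm{Sp}(2g,\mathbb Q)$, and $[1^3]_{\rm Sp}$ is the standard name for the irreducible representation $(\ker C)\otimes\mathbb Q$.

### Previous work

For $g\ge6$ this is the main theorem of Kosuge [K, Theorem A]. His proof rests on two deep results:

- the rational abelianization of the Johnson kernel, due to Dimca–Hain–Papadima [DHP], Morita–Sakasai–Suzuki [MSS] and Faes–Massuyeau [FaM];
- Hain's determination of the kernel of the cup product on the first cohomology of the Torelli group [H].

It also uses abelian cycles, highest weight calculations, a Baker–Campbell–Hausdorff calculation with tree diagrams, and a computer calculation.

The simplest route I know of in the literature comes from recent work of Yang [Y, §§5–6]. His main theorems concern finite-index subgroups of $\mathcal I$, but his arguments apply to $\mathrm{Ch}$ and give the Theorem for $g\ge5$, together with integral information. He first shows, by an elementary argument, that $\mathcal I$ fixes the homology classes of separating twists. He then uses the Faes–Massuyeau–Sato description of $[\mathcal I,\mathcal I]/[\mathcal I,[\mathcal I,\mathcal I]]$ from [FMS], a calculation in a lattice of tree diagrams, and Johnson's computation of $H_1(\mathcal I)$ from [J5].

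The closed case alone follows for $g\ge3$ from a theorem of Putman [P, Theorem B], because $\mathrm{Ch}_g$ has finite index in the closed Torelli group and contains the Johnson kernel. Chen and Chen [CC] computed the coinvariants $H_1(\mathrm{Ch};\mathbb Z)_{\mathcal M}$ for $g\ge6$. In particular, they showed with lantern relations that genus one separating twists are torsion in these coinvariants.

### What is new

The new ingredient is relation (5) below, a linear relation among six separating twists in $H_1(\mathrm{Ch};\mathbb Q)$. It comes from applying the parallelogram law to a commutator in a two-holed torus, and the Theorem follows from it by a few lines of linear algebra.

This relation replaces everything after Yang's first step, and we reprove that step in a form that includes $g=4$. The proof of the Theorem therefore uses no computation of the homology or lower central series of the Torelli group or of the Johnson kernel. It needs no higher Johnson homomorphisms, tree diagrams or decompositions of representations. Its inputs are the classical facts listed in §2.

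To my knowledge the case $g=4$ of the first two isomorphisms is new. Section 5 shows that both fail for $g=3$.

## 2. Classical facts

Curves are simple and closed, $T_\gamma$ is the Dehn twist about $\gamma$, and $[f,h]=fhf^{-1}h^{-1}$. The *inside* of a separating curve is the side not containing $\partial\Sigma$. The *genus* of the curve is the genus of its inside.

**(A) The Johnson homomorphism** [J2]. The map $\tau$ is surjective and $\mathcal M$-equivariant. Suppose that nonseparating curves $\alpha,\alpha'$ cobound the union of a pair of pants and a subsurface $S$ with one boundary component. Then
$$\tau(T_\alpha T_{\alpha'}^{-1})=\pm\,\omega_S\wedge[\alpha],$$
where $\omega_S=\sum a_i\wedge b_i$ for a symplectic basis of $H_1(S)$.

**(B) The Johnson kernel** [J4]. The group $\mathcal K=\ker\tau$ is generated by twists about separating curves. Curves of genus $1$ and $2$ suffice [J1]: a lantern with boundary curves of genera $n,1,1,n-2$ expresses a twist of genus $n\ge3$ by twists of smaller genus.

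**(C) The definition of $d$** [M, §5]. Morita's function $d:\mathcal M\to\mathbb Z$ satisfies
$$d(fh)=d(f)+d(h)-\kappa(f^{-1})\cdot\kappa(h)-3\mu(f,h).$$
Here $\kappa:\mathcal M\to H$ is a crossed homomorphism extending the Chillingworth class, so it vanishes on $\mathrm{Ch}$. The function $\mu$ is Meyer's signature cocycle, which vanishes when either argument lies in $\mathcal I$. On a separating twist of genus $n$, the value of $d$ is $4n(n-1)$.

**(D) Textbook facts** [FM]. We use the change of coordinates principle and the braid, chain and lantern relations. We also use that the mapping class group of a surface with one boundary component surjects onto the integral symplectic group. That group is generated by the transvections along $a_i$, $b_i$ and $a_i-a_{i+1}$, which are the images of the Lickorish twists.

## 3. Separating twists in $H_1(\mathrm{Ch};\mathbb Q)$

Assume $g\ge4$. Write $\langle f\rangle\in H_1(\mathrm{Ch};\mathbb Q)$ for the class of $f\in\mathrm{Ch}$. The group $\mathcal M$ acts on these classes by conjugation. Let $A$ be the subspace spanned by the classes of elements of $\mathcal K$. Since $\mathrm{Ch}/\mathcal K\cong U$ is abelian, there is an exact sequence
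$$0\to A\to H_1(\mathrm{Ch};\mathbb Q)\xrightarrow{\ \tau\ }U\otimes\mathbb Q\to0. \tag{1}$$

**Proposition.** *Separating twists of genus one have class $0$, and all separating twists of genus two have the same class.*

View $\Sigma$ as a disc with $g$ holes, into which one-holed tori $P_1,\dots,P_g$, the *handles*, are glued. In $P_i$ choose curves $\alpha_i,\beta_i$ meeting once, with homology classes $a_i,b_i$ satisfying $a_i\cdot b_i=1$. For nonempty $J\subset\{1,\dots,g\}$ put
$$V_J=\bigoplus_{j\in J}H_1(P_j),\qquad \omega_J=\sum_{j\in J}a_j\wedge b_j .$$
A *$J$-curve* is a curve in the holed disc that encloses exactly the holes indexed by $J$. Its inside has homology $V_J$.

Any three handles $i,j,k$ determine a lantern, once we choose an $\{i,j,k\}$-curve. It has one $J$-curve $\gamma_J$ for each nonempty $J\subset\{i,j,k\}$, and the lantern relation gives
$$\langle T_{\gamma_{ijk}}\rangle+\langle T_{\gamma_i}\rangle+\langle T_{\gamma_j}\rangle+\langle T_{\gamma_k}\rangle=\langle T_{\gamma_{ij}}\rangle+\langle T_{\gamma_{ik}}\rangle+\langle T_{\gamma_{jk}}\rangle. \tag{2}$$

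If the inside of a separating curve has homology $V$, then its outside contains a subsurface with one boundary component and homology $V^\perp$. To obtain it, cut the outside along an arc from the curve to $\partial\Sigma$.

### Step 1. The Torelli group acts trivially on $A$

This is the argument of [Y, §5], arranged to cover $g=4$.

The action of $\mathcal I$ on $H_1(\mathrm{Ch};\mathbb Q)$ factors through $\mathcal I/\mathrm{Ch}$, which $C\tau$ identifies with $H$. Let $S$ be a subsurface of genus at least $2$ with one boundary component. Every nonseparating curve $\alpha\subset S$ belongs to a genus one bounding pair in $S$. By (A), the corresponding bounding pair map has $C\tau=\pm[\alpha]$. Hence each element of $H_1(S)$ equals $C\tau(f)$ for some $f\in\mathcal I$ supported in $S$. It follows that $H_1(S)$ fixes $\langle T_\gamma\rangle$ whenever the separating curve $\gamma$ is disjoint from $S$.

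Now take a lantern on the handles $1,2,3$, and fix any handle $P_m$. By the previous paragraph, $V_m$ fixes $\langle T_{\gamma_J}\rangle$ unless $P_m$ is the only handle on its side of $\gamma_J$. As $g\ge4$, this exception occurs for at most one of the seven curves: for $\gamma_m$ if $m\le3$, and for $\gamma_{123}$ if $m=g=4$. So $V_m$ fixes six terms of (2), and therefore also the seventh.

The $V_m$ span $H$, so $\mathcal I$ fixes $\langle T_{\gamma_1}\rangle$ and $\langle T_{\gamma_{12}}\rangle$. Being normal in $\mathcal M$, it also fixes their $\mathcal M$-translates. These span $A$ by (B).

### Step 2. Two consequences

*(a) The class $\langle T_\gamma\rangle$ of a separating twist depends only on the homology $V\subset H$ of the inside of $\gamma$.*

By Step 1 it suffices to recall why two curves $\gamma,\gamma'$ with the same $V$ lie in one $\mathcal I$-orbit [J3]. They have the same genus, so $f(\gamma)=\gamma'$ for some $f\in\mathcal M$. Then $f_*$ preserves $V$ and $V^\perp$. By (D), applied on both sides of $\gamma$, there is an $h\in\mathcal M$ that fixes $\gamma$ and has $h_*=f_*$. The element $fh^{-1}\in\mathcal I$ takes $\gamma$ to $\gamma'$.

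We may therefore write $t_J$ for the class of the twist about any $J$-curve. It is fixed by every mapping class that preserves $V_J$.

*(b) There is a biadditive map $B:\Lambda^3H\times\Lambda^3H\to A$, vanishing on $U\times U$, such that*
$$B(\tau f,\tau h)=\langle[f,h]\rangle\qquad(f,h\in\mathcal I).$$

Indeed, $[f,h]$ lies in $\mathcal K$. Step 1 and the identities
$$[ff',h]=f[f',h]f^{-1}\,[f,h],\qquad [h,f]=[f,h]^{-1}$$
show that $\langle[f,h]\rangle$ is additive in each variable. For $h\in\mathcal K$ it equals $f\cdot\langle h\rangle-\langle h\rangle=0$, and likewise it vanishes for $f\in\mathcal K$. So it depends only on $\tau f$ and $\tau h$. It is zero for $f,h\in\mathrm{Ch}$, since then $[f,h]$ is a commutator in $\mathrm{Ch}$.

### Step 3. A commutator in a two-holed torus

Fix a handle $k$, and put
$$x=T_{\alpha_k},\qquad y=T_{\beta_k},\qquad v=(x^2y)_*\,a_k\in V_k .$$
Define a quadratic map $Q:\Lambda^2H\to A$ by
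$$Q(\eta)=B(\eta\wedge a_k,\ \eta\wedge v).$$
We claim that for every nonempty $J$ with $k\notin J$,
$$Q(\omega_J)=t_k-t_J-t_{J\cup\{k\}}. \tag{3}$$

Choose a $J$-curve $\delta$ inside a $(J\cup\{k\})$-curve $\delta'$. They cobound a two-holed torus $R$ containing $P_k$. Extend $\alpha_k,\beta_k$ to a chain $\alpha_k,\beta_k,\alpha'$ with regular neighbourhood $R$. Thus $\alpha'$ meets $\beta_k$ once, and the disjoint curves $\alpha_k,\alpha'$ cut $R$ into two pairs of pants, one containing $\delta$ and the other $\delta'$.

With $z=T_{\alpha'}$, the braid and chain relations are
$$xz=zx,\quad xyx=yxy,\quad yzy=zyz,\qquad (xy)^6=T_{\partial P_k},\quad (xyz)^4=T_\delta T_{\delta'} .$$
Put
$$r=xzy,\qquad p=xz^{-1},\qquad q=rpr^{-1}.$$
Since $r=z(xyz)z^{-1}$, we have $r^4=T_\delta T_{\delta'}$. Since $pr=x^2y$ and $(x^2y)^2=(xy)^3$, we have $(pr)^4=T_{\partial P_k}$. Next,
$$r^2x=xzyz(xyx)=xz(yzy)xy=xz(zyz)xy=zr^2,$$
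and symmetrically $r^2z=xr^2$. Hence $r^2pr^{-2}=p^{-1}$, and so
$$T_{\partial P_k}=(pr)^4=p\,(rpr^{-1})(r^2pr^{-2})(r^3pr^{-3})\,r^4=[p,q]\,T_\delta T_{\delta'} . \tag{4}$$
This is a form of the classical disc-pushing relation. The use of such relations to study separating twists in $H_1(\mathcal I)$ goes back to Johnson [J5]; see also [P].

By (A), $\tau(p)=\varepsilon\,\omega_J\wedge a_k$ with $\varepsilon=\pm1$. The twists $x$ and $z$ act identically on $H$, so $r_*=(x^2y)_*$. This map fixes $\omega_J$ and sends $a_k$ to $v$. Thus $\tau(q)=\varepsilon\,\omega_J\wedge v$, with the same sign, and $\langle[p,q]\rangle=Q(\omega_J)$. Taking classes in (4) proves (3).

### Step 4. The parallelogram law

Let $i,j,k$ be distinct, and let $Q$ be the quadratic map attached to $k$. For $w\in V_k$ we have $C((\omega_i-\omega_j)\wedge w)=w-w=0$. Since $B$ vanishes on $U\times U$, this gives $Q(\omega_i-\omega_j)=0$. The parallelogram law $Q(\eta+\eta')+Q(\eta-\eta')=2Q(\eta)+2Q(\eta')$ therefore yields
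$$Q(\omega_i+\omega_j)=2Q(\omega_i)+2Q(\omega_j).$$
By (3), this says
$$t_k-t_{ij}-t_{ijk}=2(t_k-t_i-t_{ik})+2(t_k-t_j-t_{jk}).$$
Substituting $t_{ijk}=t_{ij}+t_{ik}+t_{jk}-t_i-t_j-t_k$ from (2), we obtain
$$\boxed{\,2t_{ij}-t_{ik}-t_{jk}=3t_i+3t_j-2t_k\,} \tag{5}$$

*Genus one.* Summing (5) over the cyclic permutations of $i,j,k$ gives $0=4(t_i+t_j+t_k)$. So any three of $t_1,\dots,t_g$ sum to zero. As $g\ge4$, they are all equal, and hence all zero. Every genus one twist is conjugate in $\mathcal M$ to $T_{\partial P_1}$, so it has class $0$.

*Genus two.* Now (5) reads $3t_{ij}=t_{ij}+t_{ik}+t_{jk}$. The right side is symmetric in $i,j,k$, so $t_{ij}=t_{ik}$. Hence all the $t_{ij}$ equal a single class $t$.

By Step 1, $\mathcal M$ acts on $A$ through $\mathrm{Sp}(2g,\mathbb Z)$. Each of the generating transvections in (D) preserves some $V_{ij}$, and so fixes $t_{ij}=t$. Thus $\mathcal M$ fixes $t$. All genus two twists are conjugate in $\mathcal M$, so they all have class $t$. This proves the Proposition. ∎

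## 4. Proof of the Theorem

By (C), $d(fh)=d(f)+d(h)$ whenever $f$ or $h$ lies in $\mathrm{Ch}$. So $d$ is a homomorphism on $\mathrm{Ch}$. It is $\mathcal M$-invariant there, because for $f\in\mathcal M$ and $h\in\mathrm{Ch}$,
$$d(fhf^{-1})+d(f)=d(fh)=d(f)+d(h).$$

By (B) and the Proposition, $A$ is spanned by $t$. Since $d(t)=8$, the map $d:A\to\mathbb Q$ is an isomorphism. The exact sequence (1) now shows that the equivariant map
$$(d,\tau):H_1(\mathrm{Ch};\mathbb Q)\to\mathbb Q\oplus(U\otimes\mathbb Q)$$
is an isomorphism.

The twist about $\partial\Sigma$ lies in $\mathcal K$ and has $d=4g(g-1)\ne0$, so its class spans $A$. This twist becomes trivial in $\mathrm{Ch}_{g,*}$. We therefore have equivariant surjections
$$U\otimes\mathbb Q\cong H_1(\mathrm{Ch};\mathbb Q)/A\twoheadrightarrow H_1(\mathrm{Ch}_{g,*};\mathbb Q)\twoheadrightarrow H_1(\mathrm{Ch}_g;\mathbb Q)\overset{\tau}{\twoheadrightarrow}\overline U\otimes\mathbb Q .$$
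Their composite is induced by the projection $U\to\overline U$. This projection is injective, because $C(\omega\wedge w)=(g-1)w$ implies $U\cap(\omega\wedge H)=0$. Hence all three surjections are isomorphisms. The inverse of the first is $\tau$, which completes the proof. ∎

## 5. The bound $g\ge4$ is sharp

This section is not used above, and it needs one more known result. The second Johnson homomorphism
$$\tau_2:\mathcal K\to\ker(H\otimes L_3\to L_4)$$
is invariant under conjugation by $\mathcal I$, and its image has finite index [M, §1; H]. Here $L_n$ is the degree $n$ part of the free Lie ring on $H$, and $H\otimes L_3\to L_4$ is the bracket, which is surjective.

Let $g=3$. The image of $\tau_2$ has rank $6\cdot70-315=105$, while $U$ has rank $20-6=14$. As in Step 2(b), the map $(f,h)\mapsto\tau_2([f,h])$ on $\mathrm{Ch}\times\mathrm{Ch}$ factors through an alternating biadditive map on $U\times U$. So $\tau_2([\mathrm{Ch},\mathrm{Ch}])$ has rank at most $\binom{14}{2}=91$.

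The kernel of $\tau$ on $H_1(\mathrm{Ch}_{3,1};\mathbb Q)$ is $(\mathcal K/[\mathrm{Ch},\mathrm{Ch}])\otimes\mathbb Q$, so it has dimension at least $105-91=14$. The kernel of $\mathrm{Ch}_{3,1}\to\mathrm{Ch}_{3,*}$ is cyclic, so the kernel of $\tau$ on $H_1(\mathrm{Ch}_{3,*};\mathbb Q)$ has dimension at least $13$. Thus the first two isomorphisms of the Theorem fail for $g=3$.
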